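# Branching diffusions with immigration observed without labels: a phase transition for the identification of branching events, collapse of Fisher information, and estimation of the branching rate

Claude

*Autonomous unpublished manuscript*

**Abstract:** A branching diffusion with immigration, with $N$ particles on average, is recorded at times $i\Delta$ without particle identities. We determine how much information on the branching rate survives when $N=\lambda\Delta^{-d/2}$ and $\Delta\downarrow0$, for Brownian particles on the $d$-dimensional torus with position-dependent binary branching. If $\lambda<(8\pi)^{-d/2}$, the snapshots asymptotically carry all the Fisher information of continuous observation, and a matching algorithm locates almost all branching events. If $d\ge3$ and $\lambda$ is a large constant, no algorithm can locate the deaths, and the surviving fraction of information has exact order $\Delta^{1/2}$ for $d=3$, $\Delta\log(1/\Delta)$ for $d=4$, and $\Delta^{2/(d-2)}$ for $d\ge5$. There is no such collapse for $d\le2$.

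In dimension three, multiplying the population by a constant therefore worsens the minimax rate for the mean branching rate from $\Delta^{3/4}$ to $\Delta^{1/2}$. At high density, the pointwise minimax rate over a Hölder class of order $\beta$ is $\Delta^{\beta/(2\beta+4)}$.

&nbsp;

Inference on the branching mechanism of a branching diffusion with immigration (BDI) has mainly been studied under continuous observation. Löcherbach [18], [19] obtains likelihood ratios and local asymptotic normality. Höpfner, Hoffmann and Löcherbach [12] estimate a position-dependent branching rate from the times and places of the branching events. A sequence of snapshots shows neither these events nor which particle went where. Brandt [3], Berg [2] and Hammer, Höpfner and Berg [9] prove that most identities can be restored when the mean population is fixed and $\Delta\downarrow0$, and they use this to estimate the diffusion coefficient. The algorithm of [9] retains two successive snapshots only if they have equally many particles, all far apart. This leaves open what snapshots say about the branching itself, and what happens when the particles are too crowded to be followed.

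Crowding is measured by $\lambda=N\Delta^{d/2}$, the mean number of particles in a cube of side $\sqrt\Delta$. For particles which move but do not branch, Chertkov et al. [4] treat tracking as inference on a hidden matching. Almost all identities can be recovered when $\lambda\to0$ (Kunisky and Niles-Weed [15]), whereas a positive fraction is lost at every fixed $\lambda>0$ (Woo [22]). Fan, Wee and Yang [7] describe the posterior at fixed $\lambda$ for $d=1$ and ask about phase transitions in higher dimensions. The closest precedent for our work is a theorem of Peres and Sly [20]: for $d\ge3$, the removal of one point from a Gaussian perturbation of $\mathbb Z^d$ can be detected when the variance is small, but not when it is large. For $d\le2$ it can always be detected (Holroyd and Soo [11]).

We show that inference on the branching rate has a phase transition in $\lambda$ precisely when $d\ge3$ (theorems 2.1.1 and 2.1.3). At small fixed $\lambda$, the missing identities cost asymptotically no information. At large fixed $\lambda$, they cost a power of $\Delta$, which we determine in every dimension. For $d=3$, all particle positions together are then worth no more, up to a constant, than the sequence of head counts. Theorem 3.1.1 gives the consequences for estimation. More particles can be harmful because, without labels, the statistician cannot select the same subpopulation in two snapshots.

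The main work is the upper bound on the information at high density. From [20] we take the idea of hiding a missing particle by shifting other particles along a random path, chosen to be unpredictable in the sense of [1], [8]. Hiding one particle is not enough here, since each time step contains about $N\Delta\to\infty$ events. We add two ingredients. First, in a Poisson environment we construct likelihood ratios for hiding a particle whose covariances decay like the Green function $|x-x'|^{2-d}$. Second, we show that the score acts on functions of the snapshots essentially as a second difference. It can therefore be represented by products of two independent such likelihood ratios. The information is then bounded by the integral of the *square* of the Green function, which explains the change of behaviour at $d=4$.

Section 1 describes the model. Section 2 states and proves the phase transition. Section 3 treats estimation in dimension three.

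## 1 Large populations observed at discrete times: the setting

### 1.1 The process and its Fisher information

Fix $d\ge1$, $0<b<\frac12$ and $0<\kappa_-<\kappa_+$, and put $m:=1-2b$. Configurations are finite point measures $\eta$ on $(\mathbb R/\mathbb Z)^d$, with total mass $|\eta|$. The BDI process $(\eta_t)_{t\ge0}$ is specified as follows.

**(A1)** Particles move as independent standard Brownian motions.

**(A2)** A particle at $x$ branches at rate $\kappa(x)$, where $\kappa$ is measurable with values in $[\kappa_-,\kappa_+]$. It then splits into two particles at $x$ with probability $b$, and dies otherwise.

**(A3)** Immigrants arrive with Poisson intensity $Nm\kappa(x)\,dx\,dt$, and $\eta_0$ is Poisson with intensity $N\,dx$.

By (A3), the mean measure of $\eta_t$ is $N\,dx$ for every $t$ and every $\kappa$. When immigration is unknown, this is a family of models which the mean density cannot distinguish. Our impossibility results apply to any larger model containing it. The families founded by initial particles and immigrants form a Poisson process.

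Fix $i\in\mathbb N_0$. Call $[i\Delta,(i+1)\Delta]$ the *step*, and write $X:=\eta_{i\Delta}$, $Y:=\eta_{(i+1)\Delta}$. Deaths, splits and arrivals are called *events*. For bounded $\phi$, perturb $\kappa$ to $(1+\vartheta\phi)\kappa$. Under continuous observation of the step, the score at $\vartheta=0$ is (see [18])

$$S(\phi)=\sum_{\text{events at }z}\phi(z)-\int_{i\Delta}^{(i+1)\Delta}\Big(\eta_s(\kappa\phi)+Nm\int\kappa\phi\Big)ds .$$

It is centred given $X$. Differentiability in quadratic mean is preserved under passage to a statistic, with the score replaced by its conditional expectation [17]. The information in the continuously observed step and in the transition from $X$ to $Y$ is therefore, respectively,

$$I^{\rm c}(\phi)=(1+m)N\Delta\int\kappa\phi^2,\qquad I(\phi)=E\big(E[S(\phi)\mid X,Y]^2\big)=\sup_{\Phi}\frac{(E[\Phi S(\phi)])^2}{E\Phi^2}.\tag{1}$$

The supremum is over nonzero square integrable $\Phi=\Phi(X,Y)$. By the Markov property, the information in a sequence of snapshots is the sum of $I(\phi)$ over the steps. For $\phi\equiv1$ we write $S$, $I^{\rm c}$ and $I$.

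Throughout, $N=\lambda\Delta^{-d/2}$ with $\lambda$ fixed and $\Delta$ small. Constants $c,C>0$, including those implicit in $\asymp$, may depend on $d,b,\kappa_\pm,\lambda$. All bounds and limits are uniform in $\kappa$ and $i$. We use the Mecke formula, the Poincaré inequality and the chaos expansion for Poisson processes as in [16].

### 1.2 Rescaling, clocks and moments

Until the end of section 2, time is measured in units of $\Delta$ and length in units of $\sqrt\Delta$. The step becomes $[0,1]$ and the torus has side $L=\Delta^{-1/2}$. The mean density is $\lambda$, the branching rate is $\Delta\kappa$, and the immigration intensity is $\lambda m\Delta\kappa$. We write $p_s$ for the Brownian transition density on this torus.

Give every particle a Poisson clock of rate $\Delta\kappa_+$. When it rings at $z$, draw a uniform variable $u\in[0,1]$. The particle dies if $u\le(1-b)\kappa(z)/\kappa_+$ and splits if $u\ge1-b\kappa(z)/\kappa_+$. Call a particle *silent* if its clock does not ring during the step. Call it *doomed* if its clock rings and the first ring has $u\le(1-b)\kappa_-/\kappa_+$. For a particle of $X$, these properties are independent of the motion and have probabilities $\alpha_0=e^{-\Delta\kappa_+}$ and $\alpha_1\asymp\Delta$.

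An *individual* is a particle of $X$ or an immigrant of the step. Let $\xi_u$ be the configuration at time $1$ descending from the individual $u$, so that $Y=\sum_u\xi_u$. The progeny of $u$ is contained in a *Yule tree* in which every ring is a split. The genealogy of this tree is independent of the motion, and it has at least $k$ rings with probability at most $(\Delta\kappa_+)^k$.

**1.2.1 Lemma.** *The factorial moment densities $\rho_k$ of $X$ satisfy $\rho_1=\lambda$, $\rho_2\ge\lambda^2$ and, for all $z$ and $v\ge1$,*

$$\int\rho_{k+1}(x_1,\dots,x_k,x)\,p_v(x-z)\,dx\le(\lambda+Ck\sqrt\Delta)\,\rho_k(x_1,\dots,x_k),\tag{2}$$

$$\int\big(\rho_2(x,x')-\lambda^2\big)\,dx'\le C.\tag{3}$$

**Proof:** The moment formula for branching processes ([14], [10]) writes $\rho_k$ as a sum over binary forests with $k$ labelled leaves, integrated over the times and positions of the other vertices. A root has the initial or the immigration intensity as its weight. An inner vertex at $z$ has weight $2b\Delta\kappa(z)$. An edge of duration $u$ carries the kernel of Brownian motion killed at rate $m\Delta\kappa$, which is at most $e^{-m\kappa_-\Delta u}p_u$.

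Integrate the last leaf against $f\ge0$. Forests in which this leaf forms a tree by itself contribute $\rho_k\lambda\int f$. In the other forests it is attached to an edge of a forest with $k$ leaves, and at most $k$ such edges are present at any time. Bound the attached branch by its supremum and integrate out the position of attachment. This gives

$$\int\rho_{k+1}(\cdot,x)f(x)\,dx\le\rho_k\Big(\lambda\int f+k\kappa_+\Delta\int_0^\infty e^{-m\kappa_-\Delta u}\|p_u*f\|_\infty\,du\Big).$$

For (3) take $f\equiv1$. For (2) use $\|p_{u+v}\|_\infty\le C((1+u)^{-1/2}+L^{-1})$. $\Box$

In particular, $(p_1*X)(z)$ and the number of particles in a unit cube have bounded moments of each fixed order. The expected number of pairs of particles within distance $r\ge1$ is at most $CNr^d$, and $\operatorname{Var}X(f)\le C\int f^2$.

## 2 The phase transition

### 2.1 Two theorems

**2.1.1 Theorem.** *a) If $d\ge1$ and $\lambda<(8\pi)^{-d/2}$, then $I/I^{\rm c}\to1$ as $\Delta\downarrow0$.*

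*b) If $d\ge3$, there is $\lambda^*=\lambda^*(d,b,\kappa_\pm)<\infty$ such that for every $\lambda\ge\lambda^*$*

$$\frac{I}{I^{\rm c}}\asymp\begin{cases}\Delta^{1/2},&d=3,\\ \Delta\log(1/\Delta),&d=4,\\ \Delta^{2/(d-2)},&d\ge5.\end{cases}$$

*c) If $d\le2$, then $I/I^{\rm c}\asymp1$ for every $\lambda$.*

*d) For fixed $\Delta$, $\kappa$ and $i$, the ratio $I/I^{\rm c}$ is nonincreasing in $N$.*

Part a) rests on the following algorithm. Put $A:=\log^2(1/\Delta)$ and $R:=A^3$.

**2.1.2 Definition** (Reconstruction algorithm). For a Borel set $W$, let $\hat\pi_W$ be the partial matching between the points of $X$ and of $Y$ in $W$ which minimizes

$$\sum_{(x,y)\text{ matched}}|x-y|^2+A\cdot\#\{\text{unmatched points}\},$$

with ties broken by a fixed rule. When $W$ is the whole torus we write $\hat\pi$.

This is a linear assignment problem. Its unmatched points serve as estimates of the places of events. Let $\mathcal D$ be the set of particles of $X$ which die during the step without splitting, so that $E|\mathcal D|\asymp N\Delta$. A *list* is a subset $\hat{\mathcal D}$ of $X$ chosen as a measurable function of $(X,Y)$.

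**2.1.3 Theorem.** *a) Let $\lambda<(8\pi)^{-d/2}$. The list of particles within distance $2R$ of a point left unmatched by $\hat\pi$ satisfies*

$$E|\hat{\mathcal D}|\le C\Delta R^d\,N,\qquad E|\mathcal D\setminus\hat{\mathcal D}|\le C\Delta R^d\,E|\mathcal D|.$$

*b) Let $d\ge3$ and $\lambda\ge\lambda^*$. Every list satisfies*

$$\frac{E|\mathcal D\cap\hat{\mathcal D}|}{E|\mathcal D|}\le C\Big(\frac{E|\hat{\mathcal D}|}{N}\Big)^{1/2}.$$

Thus at low density, a list containing a vanishing fraction of the population catches almost all deaths. At high density, every such list misses almost all of them.

**2.1.4 Remark.** By 2.1.1 d), full efficiency also holds for all smaller populations, including fixed $N$, and the upper bounds in b) hold for all larger ones. For $d\ge3$ we obtain thresholds

$$(8\pi)^{-d/2}\le\sup\{\lambda:I/I^{\rm c}\to1\}\le\inf\{\lambda:I/I^{\rm c}\to0\}<\infty.$$

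We do not prove that the two thresholds coincide.

### 2.2 Proofs at low density

Here $\lambda<(8\pi)^{-d/2}$. Call an event *isolated* if no other event of the step takes place within distance $R$ of it. The following lemma uses a first moment bound on alternating paths, as is done for independent edge weights in [6].

**2.2.1 Lemma.** *There is a set $\mathcal G$, whose complement has probability $O(\Delta^r)$ for every $r$, on which the following holds.*

*i) During the step, the progeny of each individual stays within distance $\sqrt A$ of its starting point.*

*ii) For every $W$ there is a partial one-to-one pairing between points left unmatched by $\hat\pi_W$ and events, with partners at distance at most $R$. It covers all unmatched points and all isolated events at distance more than $R$ from the complement of $W$.*

**Proof:** 1) By the Yule bound, i) fails with probability at most $CNe^{-cA}$.

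Match each $x\in X$ with $\xi_x\ne0$ to one of its descendants, chosen uniformly. Call these the *true pairs*, and call the remaining points of $X$ and $Y$ *defects*. An individual has at most as many defects as events, with equality if it has at most one event. For distinct true pairs $(x_1,y_1),\dots,(x_k,y_k)$ put

$$\Sigma:=\sum_{j\le k}|y_j-x_j|^2-\sum_{j<k}|x_{j+1}-y_j|^2 .$$

Given $X$, the partners $y_j$ are independent, with sub-probability densities at most $p_1(\cdot-x_j)$. Moreover

$$p_1(u)e^{|u|^2/4}\le2^{d/2}p_2(u),\qquad e^{-|u|^2/4}\le(4\pi)^{d/2}p_2(u).$$

Integrating out $y_j$, $j<k$, therefore gives at most $(8\pi)^{d/2}p_4(x_{j+1}-x_j)$. Put $k_0:=\lceil A^2\rceil$ and sum over all such $k$-tuples. By (2), for $k\le k_0$,

$$E\sum e^{\Sigma/4}\le2^{d/2}N\big((8\pi)^{d/2}(\lambda+Ck_0\sqrt\Delta)\big)^{k-1}\le CN\theta^k$$

with a constant $\theta<1$. Let $\mathcal G$ be the set on which i) holds, $\Sigma<A$ for all tuples with $k\le k_0$, and $\Sigma<-2A$ for all tuples with $k=k_0$. By Markov's inequality, $P(\mathcal G^c)\le CN(e^{-cA}+e^{A/2}\theta^{k_0})$.

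2) Work on $\mathcal G$. The edges of $\hat\pi_W$ and the true pairs inside $W$ form alternating paths and cycles. Suppose a component contains $k_0$ consecutive true pairs. Insert them into $\hat\pi_W$ and remove the conflicting edges. The cost changes by at most $\Sigma+2A<0$, which is impossible. Optimality also implies that the edges of $\hat\pi_W$ have length at most $\sqrt{2A}$. Hence every component has diameter at most $2k_0\sqrt{2A}\le R/2$.

No path joins two distinct points left unmatched by $\hat\pi_W$, because switching along it would change the cost by $\Sigma-2A<0$.

3) Assign the defects injectively to events of the same individual. Each then lies within $2\sqrt A$ of its event. By 2), the path from an unmatched point far from the complement of $W$ ends in a defect, possibly the point itself. Conversely, an isolated event far from the complement of $W$ has exactly one defect. The path from this defect reaches neither another defect nor a point whose true partner is outside $W$. It therefore ends in an unmatched point. This gives the pairing. $\Box$

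All counts below are bounded by powers of $|X|$ and of the number $M$ of events, whose moments grow polynomially in $N$. By the Cauchy–Schwarz inequality, $\mathcal G^c$ contributes negligibly to their expectations.

Let $\Pi(r)$ be the number of ordered pairs of distinct events within distance $r\ge R$. On $\mathcal G$, such a pair comes from one individual, or from two individuals starting within distance $2r$. The Yule bound and lemma 1.2.1 give

$$E\,\Pi(r)\le CN\Delta^2r^d.\tag{4}$$

**Proof of theorem 2.1.3 a):** On $\mathcal G$, every particle of $\mathcal D$ whose death is isolated is listed. So (4) gives the second bound. Every listed particle is within $4R$ of the starting point of an individual having an event. The expected number of such pairs is at most $CN\Delta R^d$. $\Box$

**Proof of theorem 2.1.1 a):** Partition the torus into equal cubes $B$ of side $\ell\in[AR,2AR]$, and write $B^r$ for the $r$-neighbourhood of $B$. Let $\hat M_B$ count the points in $B$ left unmatched by $\hat\pi_{B^{3R}}$. Let $M_B$ count the events in $B$, and put $Z_B:=\hat M_B-M_B$.

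By lemma 2.2.1, on $\mathcal G$ we have $|Z_B|\le V_B$, where $V_B$ counts the events in $B^R$ which are not isolated or lie within $R$ of $\partial B$. Events have intensity at most $C\Delta$. Writing $V_B^2=V_B+V_B(V_B-1)$ and using (4), we get

$$\sum_BEZ_B^2\le CN\Delta\big(R/\ell+\Delta\ell^d\big)=o(N\Delta).$$

On $\mathcal G$, the variable $Z_B$ is unchanged if we compute it using only the individuals starting in $B^{4R}$. Given $X$, these modified variables are independent for non-adjacent cubes. Hence $\hat M:=\sum_B\hat M_B$ satisfies $E\operatorname{Var}(\hat M-M\mid X)=o(N\Delta)$.

The compensator $M-S$ is, up to a constant, a sum of contributions from the individuals, each with second moment $O(\Delta^2)$. Thus $E\operatorname{Var}(M-S\mid X)\le CN\Delta^2$. Since $\hat M$ is a function of $(X,Y)$,

$$I^{\rm c}-I=E\operatorname{Var}(S\mid X,Y)\le E\operatorname{Var}(S-\hat M\mid X)=o(N\Delta).\qquad\Box$$

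### 2.3 Hiding a particle in a Poisson cloud

In this subsection $d\ge3$, and constants depend only on $d$. We first construct a path which is unpredictable, as in [1] and [8], and which also spreads linearly.

**2.3.1 Lemma.** *There are $\varepsilon>0$ and a random sequence $(\Gamma_k)_{k\ge0}$ in $\mathbb R^{d-1}$, with $\Gamma_0=0$ and $|\Gamma_{k+1}-\Gamma_k|\le C$, such that the following holds. Let $(a_k)$ be any sequence in $(\mathbb R/K\mathbb Z)^{d-1}$, and put $g_k:=e^{-|\Gamma_k-a_k|}$, with distances taken on this torus. Then*

$$E\Big[g_k\prod_{0<l<k}(1+\varepsilon g_l)\Big]\le Ck^{1-d},\qquad1\le k\le K.$$

**Proof:** Let $V$ and $U_{j,n}$, $j,n\ge0$, be independent and uniform on $[0,1]^{d-1}$. Put $\chi(u):=(1-|u-1|)^+$ and

$$\Gamma_k:=kV+\sum_{j\ge0}2^{3j/4}\sum_{n\ge0}\chi(2^{-j}k-n)\,U_{j,n}.$$

Scale $j$ contributes at most $C2^{-j/4}$ to an increment, and at most $C\min(2^{3j/4},k2^{-j/4})$ to $\Gamma_k$. So the increments are bounded and $|\Gamma_k-kV|\le Ck^{3/4}$.

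The variables $\Gamma_0,\dots,\Gamma_l$ are measurable for $\mathcal F_l:=\sigma(V,U_{j,n}:n2^j<l)$. For $k-l\ge2$, choose $2^j\in((k-l)/4,(k-l)/2]$ and $n$ with $2^{-j}k-n\in[\frac12,\frac32)$. Then $n2^j>l$, and the coefficient of $U_{j,n}$ in $\Gamma_k$ lies between $c(k-l)^{3/4}$ and $K$. Integrating over $U_{j,n}$ gives

$$E[g_k^{1/2}\mid\mathcal F_l]\le Cq(k-l),\qquad q(r):=r^{-3(d-1)/4}.$$

For $k-l=1$ this bound is trivial. Since $3(d-1)/4>1$, we have $q*q\le Cq$. Expand the product and condition successively. For small $\varepsilon$,

$$E\Big[g_k^{1/2}\prod_{0<l<k}(1+\varepsilon g_l)\,\Big|\,V\Big]\le\sum_{r\ge0}\varepsilon^rC^{r+1}q^{*(r+1)}(k)\le Cq(k).$$

The remaining factor $g_k^{1/2}$ is at most $\exp(-\frac12(|kV-a_k|-Ck^{3/4})^+)$. This is a function of $V$ with mean at most $Ck^{-(d-1)/4}$. Multiplying the two bounds proves the lemma. $\Box$

A *mark* $\zeta$ equals a symbol $\dagger$ with probability $\Delta=L^{-2}$, and is a standard Gaussian vector in $\mathbb R^d$ otherwise. A *cloud of intensity $t$* is a Poisson process $\omega$ of intensity $t$ on the torus of side $L$, with independent marks. Its *bases* and *tips* are

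$$\omega^-:=\sum_{(z,\zeta)\in\omega}\delta_z,\qquad\omega^+:=\sum_{(z,\zeta)\in\omega}\delta_{z+\zeta},\qquad\text{where }\delta_{z+\dagger}:=0.$$

Put $G(x):=(1+|x|)^{2-d}$.

**2.3.2 Lemma.** *There is $t_0=t_0(d)\ge1$ such that the following holds for $t\ge t_0$ and large $L$. Let $\omega$ be a cloud of intensity $t$ and $\zeta$ an independent mark. There are jointly measurable functions $D_x(\omega,\zeta)\ge0$ such that, for all $\Phi\ge0$,*

$$E\big[D_x(\omega,\zeta)\,\Phi(\omega^-,\omega^++\delta_{x+\zeta})\big]=E\,\Phi(\omega^-,\omega^+).\tag{5}$$

*With $\bar D_x:=E[D_x\mid\omega]$, they satisfy*

$$ED_x^2\le C,\qquad|\operatorname{Cov}(\bar D_x,\bar D_{x'})|\le CG(x-x').\tag{6}$$

**Proof:** 1) Let $\ell_0\le1$ be a small constant, chosen below. Take $\ell\in[\ell_0/2,\ell_0]$ with $K:=L/\ell$ an integer, and put $t_0:=(2/\ell_0)^d$. In this proof lengths are measured in units of $\ell$. The torus then has side $K$, the bases have intensity at least $1$, and the Gaussian marks have variance $\ell^{-2}$ in each coordinate. Cut the torus into $K$ layers of unit width along the first coordinate. Write $x^\perp$ for the other coordinates of $x$.

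If some layer contains no base, put $D_x:=\varrho_\dagger(\zeta)$, where $\varrho_\dagger:=\Delta^{-1}1_{\{\dagger\}}$. In this case (5) holds conditionally on the bases, and $\bar D_x=1$. The contribution to $ED_x^2$ is at most $\Delta^{-1}Ke^{-K^{d-1}}\le C$.

Otherwise, sample $\Gamma$ and an independent $n$, uniform on the integers in $[K/8,K/4]$. Put $(z_0,\zeta_0):=(x,\zeta)$. For $1\le k\le n$, let $(z_k,\zeta_k)$ be the point of $\omega$ in the $k$-th layer after that of $x$ for which $z_k^\perp$ is nearest to $\gamma_k:=x^\perp+\Gamma_k$. Let $v_k$ be a shortest vector from $z_k$ to $z_{k+1}$. Define

$$\varrho_v(\zeta):=e^{\ell^2(v\cdot\zeta-|v|^2/2)},\qquad\varrho_v(\dagger):=1,\qquad D_x:=E_{\Gamma,n}\Big[\varrho_\dagger(\zeta_n)\prod_{k=0}^{n-1}\varrho_{v_k}(\zeta_k)\Big].$$

Given the bases, $\Gamma$ and $n$, the product is a probability density for the marks. Under it, $z_n$ has no tip, and for $k<n$ the tip of $z_k$ has the original law of the tip of $z_{k+1}$. This proves (5). The variable $\bar D_x$ is obtained by omitting the factor $k=0$.

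2) Take an independent pair $(\Gamma',n')$, giving a chain from $x'$. By symmetry we may assume that $x'$ lies $j$ layers after $x$, with $0\le j\le K/2$. Put $\gamma'_k:=x'^\perp+\Gamma'_{(k-j)^+}$. The two chains can share a point of $\omega$ only in the layers $j<k\le n$.

Multiply their densities, without the factors $k=0$, and integrate over the marks. A point used by only one chain gives the factor $1$. A shared point gives one of

$$E\varrho_v\varrho_{v'}=\Delta+(1-\Delta)e^{\ell^2v\cdot v'},\qquad E\varrho_v\varrho_\dagger=1,\qquad E\varrho_\dagger^2=\Delta^{-1}\le K^2.$$

Let $Q$ be the sum of $\ell^2|v||v'|$ over the shared points which end neither chain. Then, with expectations restricted to the case of no empty layer,

$$|\operatorname{Cov}(\bar D_x,\bar D_{x'})|\le E[e^Q-1]+K^2E\big[e^Q;\,z_n=z'_{n'}\big].\tag{7}$$

3) Let $r_k$ and $r'_k$ be the distances from $\gamma_k$ and $\gamma'_k$ to the nearest projected base in layer $k$, or $0$ if that layer is empty. Put $W_k:=(1+r_k+r'_k)^2$. Given the paths, the $W_k$ are independent. Since $d-1\ge2$, they satisfy $P(W_k>w)\le Ce^{-cw}$.

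A shared point in layer $k$ forces $|\gamma_k-\gamma'_k|^2\le W_k$, and hence $|\gamma_{k+1}-\gamma'_{k+1}|^2\le C_1W_k$ for a constant $C_1\ge1$. If it ends neither chain, then $|v||v'|\le C\max(W_k,W_{k+1})$. Therefore

$$Q\le C\ell^2\sum_{j<k\le n}\tilde W_k,\qquad\tilde W_k:=W_k\,1\{|\gamma_k-\gamma'_k|^2\le C_1W_k\}.$$

Put $g_k:=e^{-|\gamma_k-\gamma'_k|}$. For $\ell_0$ small enough, the tail bound gives, conditionally on the paths,

$$Ee^{C\ell^2\tilde W_k}\le1+\varepsilon g_k,\qquad E\big[e^{C\ell^2\tilde W_k};\,\tilde W_k>0\big]\le Cg_k.$$

Let $u_k:=E[g_k\prod_{0<l<k}(1+\varepsilon g_l)]$. Lemma 2.3.1, applied given $\Gamma'$, yields $u_k\le Ck^{1-d}$. The equality $z_n=z'_{n'}$ requires $\tilde W_n>0$ and $n'=n-j$, and the latter has conditional probability at most $C/K$. So (7) is at most

$$\varepsilon\sum_{j<k\le K/4}u_k+CK\max_{K/8\le k\le K/4}u_k.$$

The second term is at most $CK^{2-d}\le CG(x-x')$. For the first, let $s:=|x^\perp-x'^\perp|$. If $s\le j$, the sum is at most $C(1+j)^{2-d}$. If $s>j$, then $g_k\le e^{-s/2}$ for all $k\le cs$, so the sum is at most $Cse^{-s/2}+C(1+s)^{2-d}$. As $|x-x'|\le1+j+s$, the covariance bound follows. It persists in the previous units because $\ell\le1$.

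4) For $ED_x^2$ take $x'=x$. The factors $k=0$ contribute at most $e^{C\ell^2W_1}$, and $W_1=\tilde W_1$ if $C_1$ is large enough. Step 3) applies again and gives $ED_x^2\le C$. $\Box$

### 2.4 Proofs at high density

**2.4.1 Proposition.** *Let $d\ge3$. There is $\lambda^*=\lambda^*(d,b,\kappa_\pm)$ such that the following holds for $\lambda\ge\lambda^*$. If $|\phi|\le1$ and $\phi$ vanishes outside a ball of radius $H\ge1$, then*

$$I(\phi)\le C\begin{cases}\Delta^2H^4,&d=3,\\ \Delta^2H^4\log(1/\Delta),&d=4,\\ \Delta^{d/(d-2)}H^d,&d\ge5.\end{cases}$$

Taking $\phi\equiv1$ and $H=\sqrt d\,L$ gives the upper bounds in theorem 2.1.1 b).

**Proof:** 1) *Five clouds inside the population.* Colour the families independently with two equally likely colours. This gives two independent BDI processes of density $\lambda/2$. Let $X^1$ and $S^1$ be the initial configuration and the score of the first. By symmetry, $E[\Phi S(\phi)]=2E[\Phi S^1]$ for every $\Phi=\Phi(X,Y)$.

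In the second process, consider the founders whose clock has never rung before the step. Their positions form a Poisson process of intensity at least $\lambda m\kappa_-/(2\kappa_+)$, independent of the other families. The final positions of the silent immigrants of the step form an independent Poisson process of intensity at least $\alpha_0\lambda m\kappa_-\Delta/2$. For $t=c_1\lambda$, with $c_1=c_1(b,\kappa_\pm)$ small, thinning extracts the following independent homogeneous Poisson processes:

- five processes of silent founders, each of intensity $t(1-\Delta)$;
- one process of doomed founders, of intensity $t\Delta$;
- four processes of silent immigrants, each of intensity $t\Delta$.

One process of silent founders, together with the doomed founders, is a cloud $\omega_1$. It contributes $(\omega_1^-,\omega_1^+)$ to $(X,Y)$. Read the other silent founders backwards in time and combine them with the immigrants. This gives clouds $\omega_2,\dots,\omega_5$, which contribute $(\omega_k^+,\omega_k^-)$ to $(X,Y)$. The five clouds, the first process and the remaining families are independent. Put $\lambda^*:=t_0/c_1$.

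2) *Deleting and inserting particles.* For $x\in X^1$ put

$$D_x^\sharp:=\begin{cases}(1-\Delta)\alpha_0^{-1}D_x(\omega_1,\zeta)&\text{if $x$ is silent with displacement }\zeta,\\ \Delta\alpha_1^{-1}D_x(\omega_1,\dagger)&\text{if $x$ is doomed},\\0&\text{otherwise}.\end{cases}$$

By lemma 2.3.2,

$$E[D_x^\sharp\Phi(X,Y)\mid X^1]=E[\Phi(X,Y-\xi_x)\mid X^1],\qquad E[(D_x^\sharp)^2\mid X^1]\le C.\tag{8}$$

For bounded $f$ define

$$\partial_f\Phi(X,Y):=\int f(y)\big(\Phi(X,Y+\delta_y)-\Phi(X,Y)\big)dy,\qquad J(f):=\frac1t\sum_{(y,\zeta)\in\omega_3}f(y)D_y(\omega_2,\zeta)-\int f.$$

The Mecke formula for $\omega_3$ adds $\delta_y$ to $Y$ and $\delta_{y+\zeta}$ to $X$. Identity (5) for $\omega_2$ removes the latter point. Hence

$$E[J(f)\Phi]=E[\partial_f\Phi].\tag{9}$$

The Poisson second moment formula and (6) give

$$|E[J(f)J(f')]|\le C\int|ff'|+C\iint|f(y)f'(y')|\,G(y-y')\,dy\,dy'.\tag{10}$$

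Define $J'$ in the same way from $\omega_4,\omega_5$. The identities for $D_x^\sharp$, $J$ and $J'$ involve independent parts of the population, so they can be applied one after another. They extend from nonnegative to square integrable $\Phi$, because the weights are square integrable.

3) *The score to first order.* Let $w(x):=e^{-\operatorname{dist}(x,B)}$, where $B$ is the given ball. Then $\int w\le CH^d$. Fix $0<\tau<\frac12$.

Write $S^1=\sum_{x\in X^1}S_x+S_{\rm im}$, according to the individual responsible. For an individual $u$, let $\Lambda_u$ be the integral of $\Delta\kappa$ along all paths of its progeny during the step. Define $S_x^0$ as follows. If $x$ has no event and follows the path $(x_s)$, put

$$S_x^0:=-e^{\Lambda_x}\Delta\int_0^{1-\tau}(\kappa\phi)(x_s)\,ds.$$

If its progeny has exactly one event, at time $s\le1-\tau$ and place $z$, put $S_x^0:=e^{\Lambda_x}\phi(z)$. In all other cases put $S_x^0:=0$.

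The factor $e^{\Lambda_x}$ cancels the survival probabilities. Let $q=q_{s,z}:=p_{1-s}(\cdot-z)$. Adding a point with density $q$ acts as $1+\partial_q$, and

$$(1-b)-(1+\partial_q)+b(1+\partial_q)^2=b\,\partial_q^2-m\,\partial_q.$$

Consequently $S_x^0$ is centred, and

$$E[\Phi S_x^0\mid X^1]=\Delta\int_0^{1-\tau}\!\!\int p_s(z-x)(\kappa\phi)(z)\,E\big[(b\,\partial_q^2-m\,\partial_q)\Phi(X,Y-\xi_x)\mid X^1\big]\,dz\,ds.\tag{11}$$

Let $S^0_{\rm im}$ be the centred sum of $e^{\Lambda_u}\phi(z)$ over the immigrants $u$ of the first colour which arrive at a place $z$ before time $1-\tau$ and have no further event. The Mecke formula gives

$$E[\Phi S^0_{\rm im}]=\frac{\lambda m\Delta}2\int E[\partial_{f_x}\Phi]\,dx,\qquad f_x:=\int_0^{1-\tau}\!\!\int p_s(z-x)(\kappa\phi)(z)\,q_{s,z}\,dz\,ds.\tag{12}$$

Put $S^0:=\sum_xS_x^0+S^0_{\rm im}$. The difference $S_x-S_x^0$ vanishes unless the Yule tree of $x$ meets $B$. Given a genealogy with $k$ rings, this has probability at most $C(k+1)w(x)$. The difference is always at most $C(k+1)$ in absolute value. It is $O(\Delta)$ unless $k\ge2$ or a ring occurs after time $1-\tau$. Hence $E(S_x-S_x^0)^2\le C\Delta(\Delta+\tau)w(x)$.

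For an immigrant, the corresponding difference is $O(\Delta)$ unless it arrives after $1-\tau$ or its clock rings. Since immigrants have intensity $O(\Delta)$, conditional independence yields

$$E(S^1-S^0)^2\le C\Delta(\Delta+\tau)H^d.\tag{13}$$

4) *A second representation.* Let $\Xi:=\alpha_0^{-1}\sum_{x\in X^1\text{ silent}}\delta_x-\frac\lambda2dx$, and put

$$\begin{aligned}\Theta_1&:=b\Delta\sum_{x\in X^1}D_x^\sharp\int_0^{1-\tau}\!\!\int p_s(z-x)(\kappa\phi)(z)\,J(q_{s,z})J'(q_{s,z})\,dz\,ds,\\ \Theta_2&:=m\Delta\sum_{x\in X^1}D_x^\sharp\,J(f_x)J'(q_{0,x}),\\ \Theta_3&:=-m\Delta\int J(f_x)\,\Xi(dx).\end{aligned}$$

We claim that for every square integrable $\Phi(X,Y)$,

$$E[\Phi S^0]=E[\Phi\,(\Theta_1+\Theta_2+\Theta_3)].\tag{14}$$

By (8) and (9), $\Theta_1$ produces the terms $b\,\partial_q^2$ in (11). For each $x$, the variable $\Theta_2$ produces $m\Delta\,\partial_{q_{0,x}}\partial_{f_x}\Phi(X,Y-\xi_x)$. A silent particle ends at a point with density $q_{0,x}$, so the atoms of $\Xi$ produce $-m\Delta(1+\partial_{q_{0,x}})\partial_{f_x}\Phi(X,Y-\xi_x)$. These two contributions add up to the terms $-m\,\partial_q$ in (11). Finally, the Lebesgue part of $\Xi$ produces (12). This proves (14).

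5) *Second moments.* For $s\le1$ we have

$$p_s(z-x)|(\kappa\phi)(z)|\le Cw(x)e^{|z-x|}p_s(z-x)\le Cw(x)p_{2s}(z-x).$$

In particular $|f_x|\le Cw(x)p_2(\cdot-x)$. Also $p_v*G\le CG$ and $p_v*G^2\le CG^2$ for $v\le4$. With $v=2-s-s'$, inequality (10) gives

$$\big(E[J(q_{s,z})J(q_{s',z'})]\big)^2\le C\big(v^{-d/2}p_v(z-z')+G(z-z')^2\big),$$

$$|E[J(f_x)J(f_{x'})]|\le Cw(x)w(x')G(x-x'),\qquad|E[J(q_{0,x})J(q_{0,x'})]|\le CG(x-x').$$

Put $j(\tau):=\iint_{[0,1-\tau]^2}(2-s-s')^{-d/2}ds\,ds'$. Use independence, the bound in (8), and $(p_{2s}*p_{2s'}*p_v)(u)\le Ce^{-|u|}$. We obtain

$$E\Theta_1^2+E\Theta_2^2\le C\Delta^2E\sum_{x,x'\in X^1}w(x)w(x')\big(j(\tau)e^{-|x-x'|}+G(x-x')^2\big).$$

The summand changes by a bounded factor when $x,x'$ move within unit cubes. By lemma 1.2.1, the expected sum is therefore at most a constant times the corresponding double integral. By (3), the covariance measure of $\Xi$ is nonnegative with marginals at most $C\,dx$. Hence

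$$E\Theta_3^2\le C\Delta^2H^d.\tag{15}$$

Together with (1), (13) and (14), these bounds give

$$I(\phi)\le C\Delta^2H^d\Big(1+\frac\tau\Delta+j(\tau)+\sup_x\int w(x')G(x-x')^2dx'\Big).$$

Choose $\tau:=\Delta^{2/(d-2)}$. For $d=3$, $j(\tau)$ is bounded and the last integral is $O(H)$. For $d=4$, both are $O(\log(1/\Delta))$. For $d\ge5$, the integral is bounded and $j(\tau)\le C\tau^{2-d/2}=C\tau/\Delta$. This proves the proposition. $\Box$

**Proof of theorem 2.1.3 b):** Let $\chi_x(X,Y)$ indicate that $x$ is listed. Given $X$, a particle $x$ belongs to $\mathcal D$ with probability at most $\kappa_+\Delta$, independently of $Y-\xi_x$, and then $\xi_x=0$. By symmetry of the colours, (8) and the Cauchy–Schwarz inequality,

$$E|\mathcal D\cap\hat{\mathcal D}|\le2\kappa_+\Delta\,E\sum_{x\in X^1}D_x^\sharp\,\chi_x(X,Y)\le C\Delta\big(N\,E|\hat{\mathcal D}|\big)^{1/2}.\qquad\Box$$

### 2.5 Completing the proof of theorem 2.1.1

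1) *Lower bounds for $d\le3$.* Take $\Phi:=(|Y|-E[|Y|\mid X])^2$. Given $X$, the second and fourth cumulants of $|Y|$ are $O(\Delta(|X|+N))$. Hence $E\Phi^2\le C(N\Delta+(N\Delta)^2)$.

Let $S_u$ be the score of the branching in the progeny of $u$. By independence,

$$E[\Phi S\mid X]=\sum_{x\in X}E\big[(|\xi_x|-E|\xi_x|)^2S_x\big]+E\sum_{u\text{ immigrant}}|\xi_u|^2(1+S_u).$$

In each term of the first sum, the case of exactly one event contributes at least $\kappa_-\Delta-O(\Delta^2)$, and the other cases contribute $O(\Delta^2)$. The last expectation is positive for small $\Delta$. So $E[\Phi S]\ge cN\Delta$, and (1) gives

$$I\ge c\min(1,N\Delta).$$

For $d\le2$, $N\Delta$ is bounded, which proves c). For $d=3$, we have $I^{\rm c}\asymp\Delta^{-1/2}$, which gives the lower bound in b).

2) *Lower bounds for $d\ge4$.* We count close pairs, which reveal recent splits. Put

$$\psi(u):=|u|^{2-d}1\{\Delta^{1/(d-2)}\le|u|\le1\},\qquad\Psi(Y):=\sum_{y\ne y'\in Y}\psi(y-y'),$$

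and $\Phi:=\Psi(Y)-E[\Psi(Y)\mid X]$. Then $\|\psi\|_1\le C$. The quantity $\|\psi\|_2^2$ has order $\log(1/\Delta)$ for $d=4$ and $\Delta^{(4-d)/(d-2)}$ for $d\ge5$. It suffices to prove $I\ge cN\Delta^2\|\psi\|_2^2$.

Apply the Efron–Stein inequality to the particles of $X$, and the Poincaré inequality to the immigrants. This gives

$$E\Phi^2\le E\sum_u\big(\Psi(Y)-\Psi(Y-\xi_u)\big)^2\le CE\sum_u\Big(|\xi_u|^2\sum_{y\ne y'\in\xi_u}\psi(y-y')^2+|\xi_u|\sum_{y\in\xi_u}\big(\psi*(Y-\xi_u)\big)(y)^2\Big).$$

In the Yule tree, two particles which separated at time $1-s$ have a difference with density $p_{2s}$. Rings have intensity $O(\Delta)$, even when weighted by the fourth power of the final size of the tree. So the first term contributes at most $C\Delta\int_0^1\int p_{2s}\psi^2\,ds$ per individual. This is at most $C\|\psi\|_2^2$, because $\int_0^1p_{2s}(u)\,ds\le C|u|^{2-d}\le C/\Delta$ on the support of $\psi$.

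For the second term put $\varrho:=1+p_1*X$. Given $X$, the measure $\sum_u|\xi_u|\xi_u$ has intensity at most $C\varrho$. By independence of the individuals, the conditional expectation of the sum of the second terms is at most

$$C\int\varrho\,\big((\psi*\varrho)^2+\psi^2*\varrho\big).$$

Since $E\varrho(y)^3\le C$, Hölder's inequality bounds its mean by $CN(\|\psi\|_1^2+\|\psi\|_2^2)$. Thus $E\Phi^2\le CN\|\psi\|_2^2$.

Now use the proof of proposition 2.4.1 with $\phi\equiv1$ and $\tau=\Delta$. We have $\partial_f\partial_{f'}\Phi=2\iint f(y)f'(y')\psi(y-y')\,dy\,dy'$. Therefore $E[\Phi\Theta_2]\ge0$ and

$$E[\Phi\Theta_1]\ge cN\Delta\int_\Delta^1\!\int p_{2s}\psi\,ds\ge cN\Delta\|\psi\|_2^2.$$

By (1) and (13)–(15),

$$\sqrt I\ge c\sqrt N\Delta\|\psi\|_2-C\sqrt N\Delta.$$

As $\|\psi\|_2\to\infty$, part b) is proved.

3) *Monotonicity.* This is a Poisson version of the correlation inequality of [5]. Put $\Phi:=E[S\mid X,Y]$, and keep each family with probability $u\in(0,1)$. The retained families form the model with $uN$ in place of $N$. Let $S'$ be its score, and let $\Phi'$ be the conditional expectation of $\Phi$ given these families.

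By independence, $\Phi'$ is a function of the two retained snapshots. Averaging over the selection gives $E[\Phi'S']=E[\Phi S']=uI$. Conditioning on the retained families multiplies the second moment of the $k$-th Poisson chaos by $u^k$. Since $\Phi$ is centred, $E\Phi'^2\le uI$. By (1), the information at population size $uN$ is at least $uI$. As $I^{\rm c}$ is linear in $N$, d) follows. $\Box$

## 3 Estimation of the branching rate in dimension $d=3$

### 3.1 Two estimators and their rates

We return to the original units and observe $\eta_{i\Delta}$, $0\le i\le T/\Delta$, with $T$ fixed and $T/\Delta$ an integer. Fix $\beta\ge1$ and a point $x_0$. Let $\mathcal H$ be the class of rates $\kappa$ as in (A2) whose derivatives of order $\lceil\beta\rceil-1$ are Hölder with exponent $\beta-\lceil\beta\rceil+1$ and a fixed positive constant. For a real functional $\theta(\kappa)$ put

$$\mathcal R(\theta):=\inf_{\hat\theta}\sup_{\kappa\in\mathcal H}E_\kappa|\hat\theta-\theta(\kappa)|.$$

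We consider $\bar\kappa:=\int\kappa$ and $\kappa(x_0)$. Constants may now also depend on $T$ and $\mathcal H$.

Let $F$ be a smooth compactly supported kernel with integral $1$ and vanishing moments of orders $1,\dots,\lceil\beta\rceil-1$. Let $\tilde F$ be smooth, compactly supported and equal to $1$ near the support of $F$. To estimate $\kappa(x_0)$, take $f:=F((\cdot-x_0)/h)$ and $\tilde f:=\tilde F((\cdot-x_0)/h)$. To estimate $\bar\kappa$, take $f=\tilde f\equiv1$ and $h=1$. With $P_s$ the Brownian semigroup, put

$$U_i(f):=\eta_{(i+1)\Delta}(f)-\eta_{i\Delta}(P_\Delta f).$$

Let $\mathcal U_i$ be the set of points left unmatched by algorithm 2.1.2 in step $i$. Our estimators are

$$\hat\kappa^{\rm low}:=\frac{\sum_i\sum_{z\in\mathcal U_i}f(z)}{(1+m)NTh^3},\qquad\hat\kappa^{\rm high}:=\frac{\sum_iU_i(f)\,U_i(\tilde f)}{(1+m)NTh^3}.$$

For $f=\tilde f\equiv1$, the second is the familiar use of squared increments of the population size to measure turnover; compare [13]. In its local version the gradients of $f$ and $\tilde f$ have disjoint supports, which removes the bias caused by the motion.

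**3.1.1 Theorem.** *Let $d=3$.*

*a) If $\lambda<(8\pi)^{-3/2}$, then*

$$\mathcal R(\bar\kappa)\asymp\Delta^{3/4},\qquad\mathcal R(\kappa(x_0))\le C\Delta^{\beta/(2\beta+2)}\log^{18}(1/\Delta).$$

*b) If $\lambda\ge\lambda^*$, then*

$$\mathcal R(\bar\kappa)\asymp\Delta^{1/2},\qquad\mathcal R(\kappa(x_0))\asymp\Delta^{\beta/(2\beta+4)}.$$

*The upper bounds are attained by $\hat\kappa^{\rm low}$ in a) and by $\hat\kappa^{\rm high}$ in b). For $\kappa(x_0)$, the bandwidths are $h=\Delta^{1/(2\beta+2)}$ and $h=\Delta^{1/(2\beta+4)}$ respectively.*

We do not claim that the pointwise bound in a) is optimal. It suffices to show that the nonparametric risk also grows by a power of $1/\Delta$ across the transition.

### 3.2 Proof of theorem 3.1.1

1) *Lower bounds.* Put $\kappa_\vartheta:=\frac12(\kappa_-+\kappa_+)(1+\vartheta\phi)$, with $0\le\phi\le1$ and small $\vartheta\ge0$. The score at $\vartheta$ has direction $\phi/(1+\vartheta\phi)$. Suppose the total information is at most $\mathcal I$ along this curve. The Hellinger distance between the laws of the snapshots at $0$ and at $\vartheta$ is then at most $\frac12\vartheta\sqrt{\mathcal I}$. For $\vartheta\le c\,\mathcal I^{-1/2}$, Le Cam's two-point bound ([21], chapter 2) gives

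$$\mathcal R(\theta)\ge c\,|\theta(\kappa_\vartheta)-\theta(\kappa_0)|,$$

provided $\kappa_\vartheta\in\mathcal H$.

For $\bar\kappa$ take $\phi\equiv1$. By (1) we can always use $\mathcal I=CN$, which gives $\Delta^{3/4}$. At high density, proposition 2.4.1 allows $\mathcal I=C/\Delta$, which gives $\Delta^{1/2}$.

For $\kappa(x_0)$ take a smooth bump $\phi$ of height $1$ and radius $h$ at $x_0$. Proposition 2.4.1 with $H=h/\sqrt\Delta$ gives $\mathcal I=Ch^4/\Delta$. For $h=\Delta^{1/(2\beta+4)}$, the choice $\vartheta=ch^\beta$ satisfies both requirements.

2) *The estimator $\hat\kappa^{\rm low}$.* In the original units, lemma 1.2.1 gives

$$\operatorname{Var}\eta_s(g)\le CN\int g^2.\tag{16}$$

Suppose first that the unmatched points are replaced by the places of the events. The resulting statistic has mean $h^{-3}\int\kappa f$. Splitting it into a martingale and its compensator, and using (16), bounds its standard deviation by $C(Nh^3)^{-1/2}$.

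By lemma 2.2.1 and (4), the expected number of unpaired events in all steps together is at most $CN\Delta R^3$. They contribute at most $C\Delta R^3h^{-3}$ to the error. For $f\equiv1$ the total error is thus at most $C(N^{-1/2}+\Delta R^3)\le C\Delta^{3/4}$.

For $\kappa(x_0)$ there are two further errors. The kernel bias is $O(h^\beta)$. Paired points are at distance at most $R\sqrt\Delta$, which contributes $O(R\sqrt\Delta/h)$. For $h=\Delta^{1/(2\beta+2)}$ and $\beta\ge1$, all four errors are $O(R^3h^\beta)$.

3) *The estimator $\hat\kappa^{\rm high}$.* Within step $i$ write $f_s:=P_{(i+1)\Delta-s}f$. Itô's formula gives $U_i(f)=\mathcal M_i(f)+\mathcal A_i(f)$, where

$$\mathcal A_i(f)=-m\int_{i\Delta}^{(i+1)\Delta}\Big(\eta_s(\kappa f_s)-N\int\kappa f_s\Big)ds.$$

Here $\mathcal M_i(f)$ is the increment of a martingale with bounded jumps. Its predictable bracket with $\mathcal M_i(\tilde f)$ is

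$$\mathcal B_i=\int_{i\Delta}^{(i+1)\Delta}\Big(\eta_s\big(\nabla f_s\cdot\nabla\tilde f_s+\kappa f_s\tilde f_s\big)+Nm\int\kappa f_s\tilde f_s\Big)ds.$$

We have $\int|\nabla f_s|^2\le Ch$, $Nh^3\ge c$ and $N\Delta h\ge c$. By (16) and the Burkholder–Rosenthal inequality,

$$\|\mathcal A_i(f)\|_2\le C\Delta\sqrt{Nh^3},\qquad\|\mathcal M_i(f)\|_4^2\le CN\Delta h,$$

and the same holds for $\tilde f$.

After summation and division by $NTh^3$, the products containing a factor $\mathcal A_i$ contribute $O(\sqrt\Delta/h)$ in $L^1$. The martingale differences $\mathcal M_i(f)\mathcal M_i(\tilde f)-\mathcal B_i$ contribute $O(\sqrt\Delta/h^2)$.

It remains to evaluate $\sum_i\mathcal B_i$. The gradient term vanishes when $f\equiv1$. Otherwise it is uniformly smaller than any power of $\Delta$, because the supports of $\nabla f$ and $\nabla\tilde f$ are at distance at least $ch\ge c\Delta^{1/6}$. Since $f\tilde f=f$, we also have $\|f_s\tilde f_s-f\|_1\le C\Delta h$. With (16), this gives

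$$E\Big|\frac{\sum_i\mathcal B_i}{(1+m)NTh^3}-h^{-3}\int\kappa f\Big|\le C\Big(\frac\Delta{h^2}+\frac1{\sqrt{Nh^3}}\Big)\le C\frac{\sqrt\Delta}{h^2}.$$

The risk is therefore $O(\sqrt\Delta)$ for $\bar\kappa$, and $O(h^\beta+\sqrt\Delta/h^2)$ for $\kappa(x_0)$. The bandwidth $h=\Delta^{1/(2\beta+4)}$ balances the last two terms. $\Box$
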